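# The zeros of the Fourier transform determine planar, smooth and centrally symmetric convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The null variety of a convex body $K\subset\mathbb R^n$ is the set of zeros in $\mathbb C^n$ of the Fourier–Laplace transform of its characteristic function. In 1986 T. Kobayashi asked whether this set determines $K$ up to translations. The answer was known for planar bodies with smooth, positively curved boundary, and for $n\ge3$ it was open even in that class. We give a positive answer, among all convex bodies, for every planar convex body and, in every dimension, for every $C^{1,1}$ body and every centrally symmetric body. In all these cases we prove that the transform has no multiple factor. One step of the proof uses the singularity of the covariogram at the origin.

*Mathematics Subject Classification.* Primary 42B10; Secondary 52A20, 32A15.

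## 1. Introduction

Let $K$ be a convex body in $\mathbb R^n$, $n\ge2$. The *Fourier–Laplace transform* and the *null variety* of $K$ are
$$F_K(z)=\int_K e^{x\cdot z}\,dx,\qquad Z(K)=\{z\in\mathbb C^n:F_K(z)=0\}.$$
(Replacing $z$ by $iz$ gives the usual convention.) A translation of $K$ multiplies $F_K$ by an exponential, and so it preserves $Z(K)$. Kobayashi [K1] raised the following question in 1986; we state it as in [B2, Problem 2].

**Null variety problem.** *Is a convex body $K$ determined by $Z(K)$, among all convex bodies, up to translations?*

The datum $Z(K)$ is only a set. If the multiplicities of its components were also given, Hadamard's factorization theorem would recover $K$ up to translation. The difficulty therefore lies in the multiplicities. For non-convex sets they do destroy uniqueness; see Example 7.1.

The null variety occurs in several contexts. It lists the exponentials whose integral over each translate of $K$ is zero. The body fails to have the Pompeiu property exactly when $Z(K)$ contains a quadric $\{z\cdot z=\alpha\}$ with $\alpha\neq0$ [BST]. The distance of $Z(K)$ from the origin is compared with eigenvalues of the Laplacian in [BLP].

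There is also a link with the *covariogram* $g_K(x)=|K\cap(K+x)|$, whose transform is $F_K(z)F_K(-z)$. The covariogram determines $K$, up to translations and reflections, in the plane (Averkov and Bianchi [AB]), for three-dimensional polytopes (Bianchi [B1]) and, by a recent preprint of Liu, Lu, Sun and Yang [LLSY], for all convex bodies in $\mathbb R^3$. In that problem the multiplicities of the zeros of $F_K(z)F_K(-z)$ are part of the data.

Kobayashi [K2, K3] described $Z(K)$ at infinity when $K$ is of class $C^\infty_+$, that is, when $\partial K$ is smooth with positive Gauss curvature. From this he solved the problem in the class of planar $C^\infty_+$ bodies. Bianchi [B2] extended the asymptotic description to a finite degree of smoothness, and recorded that for $n\ge3$ the problem is open even in the class $C^\infty_+$. We settle that case, and we settle the planar problem completely.

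**Theorem 1.1.** *Let $K\subset\mathbb R^n$ be a convex body which satisfies one of the following conditions.*

(a) *$n=2$.*

(b) *For every $u$ in a subset of $S^{n-1}$ of positive measure, each of the two supporting hyperplanes of $K$ orthogonal to $u$ touches a ball contained in $K$.*

(c) *$K$ has a centrally symmetric Minkowski summand with non-empty interior.*

*Then every convex body $L$ with $Z(L)=Z(K)$ is a translate of $K$.*

Condition (b) holds when $\partial K$ is of class $C^{1,1}$. It also holds when $\partial K$ is $C^2_+$ near a single pair of points with opposite normals. Condition (c) holds for every centrally symmetric body. Nothing is assumed about the convex body $L$.

**Corollary 1.2.** *In every dimension, most convex bodies in the sense of Baire category are determined by their null variety, among all convex bodies, up to translations.*

For $n\ge3$ we do not solve the problem for all convex bodies; see Section 7. The main step towards Theorem 1.1 is the following result. We call $F_K$ *square-free* if it vanishes to first order along each irreducible component of $Z(K)$.

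**Theorem 1.3.** *If $K$ satisfies (a), (b) or (c), then $F_K$ is square-free. Moreover, $K$ is a Minkowski summand of every convex body $L$ with $Z(K)\subset Z(L)$.*

One step of our proof, the estimate in Section 3, is related to an idea of Bianchi [B1, Section 4]. For a polytope, the singular part of a second derivative of $g_K$ sees only parallel facets, while transversal pairs of facets contribute a more regular term. This isolates a pair of antipodal facets, and the analyticity of the Fourier transform then separates one from the other.

In Section 3 we compute the leading singularity for an arbitrary convex body carrying polynomial weights. A weight which vanishes on two opposite supporting hyperplanes removes it. This lets us split the restriction of $F_K$ to a complex line into two slowly varying terms, one for each hyperplane. A multiple zero must annihilate both terms, in the spirit of the Mason–Stothers argument for polynomials. In Section 4 we deduce that multiple zeros are rare on suitable lines. No asymptotic expansion of $F_K$ is needed.

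Section 5 passes from "rare" to "absent", by results valid for all convex bodies. Each real factor of $F_K$ gives rise to a Minkowski summand of $K$. If this summand is a point, then the zero set of the factor is symmetric in the origin. On the other hand, a symmetric part of $Z(K)$ cannot be multiple. The theorems are proved in Section 6.

## 2. Definitions, notations and preliminaries

We write $|E|$ for Lebesgue measure, $B(x,r)$ for the ball with centre $x$ and radius $r$, and $du$ for the surface measure on $S^{n-1}$. The symbol $W^{s,2}$ denotes the $L^2$ Sobolev space of order $s$. Since all our statements are invariant under translations, **we assume that $K$ has its centroid at the origin**. We fix $\rho$ with $K\subset B(0,\rho)$. The letter $C$ denotes positive constants which depend only on $K$, unless otherwise stated.

*Convex sets.* See [S] for the standard facts used here. Let $h=h_K$ be the support function of $K$, and let $w=w(u)=h(u)+h(-u)$ be its width. A boundary point $x$ is *regular* if it has only one outer unit normal $\nu(x)$. Almost all boundary points are regular, and their normals span $\mathbb R^n$. For $y\in\mathbb R^n$ put
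$$c_K(y)=e^{-h(y)}F_K(y).$$
This function is invariant under translations of $K$ and decreases along rays from the origin. If $M$ is a summand of $K$, then $c_K\ge c_M$, because a translate of $M$ inside $K$ touches any given supporting hyperplane. Shrinking $K$ by the factor $1/R$ towards a support point gives
$$C^{-1}R^{-n}\le c_K(Ru)\le|K|\qquad(u\in S^{n-1},\ R\ge1).\tag{2.1}$$

*Restrictions to lines.* For $u\in S^{n-1}$ and $0\le r\le w$, let $f_u(r)$ be the $(n-1)$-volume of $K\cap\{x\cdot u=h(u)-r\}$. For $\tau\in\mathbb C$ define
$$\Phi_u(\tau)=\int_0^w f_u(r)e^{-\tau r}dr=e^{-\tau h(u)}F_K(\tau u),$$
$$P_u(\tau)=\int_0^w(w-r)f_u(r)e^{-\tau r}dr,\qquad Q_u(\tau)=\int_0^w r(w-r)f_u(r)e^{-\tau r}dr.$$
The splitting mentioned in the introduction is $w\Phi_u(\tau)=P_u(\tau)+e^{-w\tau}P_{-u}(-\tau)$. We have
$$P_u=w\Phi_u+\Phi_u',\qquad P_u'=-Q_u.\tag{2.2}$$
The function $R\mapsto\log F_K(Ru)$ is convex and has derivative zero at $R=0$. Hence, for $R\ge0$,
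$$P_u(R)=\Big(h(-u)+\frac{d}{dR}\log F_K(Ru)\Big)c_K(Ru)\ge C^{-1}c_K(Ru).\tag{2.3}$$

Let $N(u,R)$ be the sum of $m-1$ over the distinct zeros of $\Phi_u$ in $\{|\tau|\le R\}$, where $m$ is the order of the zero. By (2.2), if $\tau$ is a zero of $\Phi_u$ of order $m$, then
$$P_u\text{ vanishes at }\tau\text{, and }P_{-u}\text{ vanishes at }-\tau\text{, to order at least }m-1.\tag{2.4}$$

**Definition 2.1.** A direction $u_0\in S^{n-1}$ is *good* if, for each neighbourhood $U$ of $u_0$, each $\varepsilon>0$ and all sufficiently large $R$, there is $u\in U$ with $N(u,R)\le\varepsilon R$.

*Zeros in a half-plane.* Let $\varphi$ be entire and bounded in $\{\operatorname{Re}\sigma\ge0\}$, and let $\sigma_k$ be its zeros with positive real part. If $a>0$ and $\varphi(a)\neq0$, the Poisson–Jensen inequality and the bound $-\log x\ge(1-x^2)/2$ give
$$\sum_k\frac{2a\operatorname{Re}\sigma_k}{|a+\sigma_k|^2}\le\frac1\pi\int_{\mathbb R}\log\frac{|\varphi(it)|}{|\varphi(a)|}\,\frac{a\,dt}{a^2+t^2}.\tag{2.5}$$
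Let $0<\lambda\le R$, and apply this with $\varphi(\sigma)=P_u(\sigma-\lambda)$ and $a=R+\lambda$. A zero $\tau$ of $P_u$ with $\operatorname{Re}\tau\ge-\lambda/2$ and $|\tau|\le R$ contributes at least $\lambda/(16R)$ to the sum. Therefore the number of these zeros, with multiplicity, is at most
$$\frac{16R}{\lambda}\int_{\mathbb R}\log X(t)\,d\omega(t),\qquad X(t)=\frac{|P_u(-\lambda+it)|}{P_u(R)}.\tag{2.6}$$
Here $\omega$ is a probability measure with density at most $1/(\pi R)$.

*Divisors.* We write $\operatorname{div}F_K=\sum m_VV$, where $V$ runs over the irreducible components of $Z(K)$ and $m_V$ is the order of vanishing along $V$. A divisor is *real* if it is invariant under $z\mapsto\bar z$. An entire function $H$ is *real* if $H(\bar z)=\overline{H(z)}$. Both $F_K$ and its divisor are real.

The next lemma and its proof are taken from [LLSY, Lemma 2.2].

**Lemma 2.2.** *Let $D$ be a real divisor with $0\le D\le\operatorname{div}F_K$. There is a unique entire function $H_D$ of order at most one with divisor $D$, $H_D(0)=1$ and $\nabla H_D(0)=0$. It is real and satisfies $|H_D(z)|\le e^{C|z|}$.*

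*Proof.* By Jensen's formula, the area of $D$ in $B(0,r)$ is $O(r^{2n-1})$. A theorem of Lelong and Stoll [LG, Chapter 3] states that such a divisor is the divisor of an entire function of order at most one. We normalize this function by multiplying it by the exponential of an affine function. On each line, Hadamard's theorem then gives
$$H_D(\tau u)=\prod_k(1-\tau/\tau_k)e^{\tau/\tau_k}\qquad(u\in\mathbb C^n),\tag{2.7}$$
where the $\tau_k$ are determined by $D$ and $u$. Uniqueness follows, and hence $H_D$ is real.

Let $u\in S^{n-1}$. By Jensen's formula,
$$\Phi_u\text{ has at most }e\rho r\text{ zeros in }\{|\tau|\le r\}.\tag{2.8}$$
In particular $|\tau_k|\ge1/(e\rho)$. Inequality (2.5), with $a=1$ and $\varphi=\Phi_{\pm u}$, then gives $\sum_k|\operatorname{Re}(1/\tau_k)|\le C$. The sequence $(\tau_k)$ is invariant under conjugation, so
$$|H_D(\tau u)|^2\le\prod_k\big(1+|\tau/\tau_k|^2\big)e^{4|\tau||\operatorname{Re}(1/\tau_k)|}\le e^{C|\tau|}.$$
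For general $z$, apply the maximum principle to $s\mapsto H_D(z+s^2\bar z)$ in the unit disc. When $|s|=1$, the point $z+s^2\bar z=2s\operatorname{Re}(\bar sz)$ is a complex multiple of a real vector, and the previous bound applies. $\square$

By uniqueness, if $D'=\operatorname{div}F_K-D$, then
$$F_K=|K|\,H_DH_{D'}.\tag{2.9}$$

## 3. The singular part of the covariogram

In this section $K$ is an arbitrary convex body. For monomials $p,q$ of degree at most two, and $v,\xi\in\mathbb R^n$, put
$$g_{p,q}(v)=\int_{K\cap(K-v)}p(x)q(x+v)\,dx,\qquad\widehat p(\xi)=\int_Kp(x)e^{ix\cdot\xi}dx.$$
The Fourier transform of $g_{p,q}$ is $\widehat q\,\overline{\widehat p}$.

**Lemma 3.1.** *There is an affine function $\ell$ such that, for all $v\in\mathbb R^n$,*
$$g_{p,q}(v)=\ell(v)-\frac12\int_{\partial K}pq\,|v\cdot\nu|\,d\mathcal H^{n-1}+O(|v|^2).\tag{3.1}$$
*If $m$ is smooth and supported in $\{1/2\le|\xi|\le4\}$, and $R\ge1$, then*
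$$\frac1{(2\pi)^n}\int m\Big(\frac\xi R\Big)\widehat q\,\overline{\widehat p}\,d\xi=\frac1{2\pi R}\int_{\partial K}pq\int_{\mathbb R}\frac{m(t\nu)}{t^2}\,dt\,d\mathcal H^{n-1}+O\Big(\frac{\|m\|_{C^{n+3}}}{R^2}\Big).\tag{3.2}$$

For $p=q=1$, the first-order part of (3.1) is Matheron's formula [M, Section 4.3]. If $K$ is also a polytope, the second derivatives of the integral in (3.1) form the leading term, at the origin, of the singular part found in [B1, Lemma 4.2].

*Proof.* It suffices to prove (3.1) for small $v=re$, with $e\in S^{n-1}$ and $r>0$. Write $g_{p,q}(v)$ as the integral of $p(x)q(x+v)$ over $K$ minus its integral over $K\setminus(K-v)$. The first integral is affine in $v$ up to $O(r^2)$.

Consider a chord of $K$ parallel to $e$, with forward endpoint $x$. It contributes $r\,p(x)q(x)+O(r^2)$ to the second integral if its length is at least $r$, and $O(r)$ otherwise. The chord length is a concave function on the projection of $K$ on $e^\perp$, and its maximum is at least $C^{-1}$. It is therefore at least $r$ on a homothetic copy of this projection with ratio $1-Cr$. Thus the short chords form a set of measure $O(r)$, and the second integral equals
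$$\int_{\partial K}pq\,\max(v\cdot\nu,0)\,d\mathcal H^{n-1}+O(r^2).$$
Since $2\max(s,0)=s+|s|$, this proves (3.1).

Write $m(\xi)=\int k(v)e^{-iv\cdot\xi}dv$. The left side of (3.2) is $\int k(v)g_{p,q}(v/R)\,dv$, and we insert (3.1). The affine term contributes nothing, because $m$ vanishes near the origin. The remainder is controlled by $\int|v|^2|k(v)|\,dv\le C\|m\|_{C^{n+3}}$. Finally, the identity $\pi|s|=\int_{\mathbb R}(1-\cos ts)\,t^{-2}dt$ gives
$$\int k(v)\,|v\cdot\nu|\,dv=-\frac1\pi\int_{\mathbb R}\frac{m(t\nu)}{t^2}\,dt.\qquad\square$$

The next result says that, on average, $Q_u$ decays faster than the general bound for $P_u$ by a fixed power.

**Proposition 3.2.** *Let $\delta=1/(n+5)$. For each $\eta\in(0,1)$, the function*
$$S_\eta(u)=\int_{\mathbb R}\Big((1+|t|)^{n-\eta}|P_u(it)|^2+(1+|t|)^{n+\delta}|Q_u(it)|^2\Big)dt$$
*is integrable on $S^{n-1}$.*

*Proof.* Let $\psi\ge0$ be smooth, supported in $[1/2,4]$ and equal to $1$ on $[1,2]$. Formula (3.2), with $m(\xi)=\psi(|\xi|)$, gives
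$$\int_{R\le|\xi|\le2R}|\widehat p|^2d\xi\le C/R\qquad(R\ge1).\tag{3.3}$$

Now consider
$$b(x,u)=\big(h(u)-x\cdot u\big)\big(h(-u)+x\cdot u\big)=\sum_jb_j(u)p_j(x),$$
where the $p_j$ are the monomials of degree at most two. The functions $b_j$ are Lipschitz on $S^{n-1}$. At each regular boundary point $x$ we have
$$b(x,\nu(x))=b(x,-\nu(x))=0.\tag{3.4}$$

For $0<\theta\le1$, mollify $b_j$ to obtain a real function $b_j^\theta$ with $|b_j^\theta-b_j|\le C\theta$ and with derivatives of order $l\le n+3$ bounded by $C\theta^{-l}$. Apply (3.2) to $p_i$, $p_j$ and $m(\xi)=\psi(|\xi|)(b_i^\theta b_j^\theta)(\xi/|\xi|)$, and sum over $i$ and $j$. The boundary term involves only the squares of $\sum_jb_j^\theta(\pm\nu(x))p_j(x)$, and these sums are $O(\theta)$ by (3.4). Using (3.3) to pass from $b_j^\theta$ back to $b_j$, we obtain
$$\int_{R\le|\xi|\le2R}\Big|\sum_jb_j\Big(\frac\xi{|\xi|}\Big)\widehat{p_j}(\xi)\Big|^2d\xi\le C\Big(\frac{\theta^2}R+\frac1{R^2\theta^{n+3}}\Big).\tag{3.5}$$
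With $\theta=R^{-\delta}$, the right side is $2CR^{-1-2\delta}$.

For $t>0$ we have
$$|Q_u(\pm it)|=\Big|\sum_jb_j(u)\widehat{p_j}(tu)\Big|,\qquad|P_u(\pm it)|\le C\sum_j|\widehat{p_j}(tu)|.$$
In polar coordinates, (3.3) and (3.5) show that the range $R\le|t|\le2R$ contributes at most $C(R^{-\eta}+R^{-\delta})$ to $\int S_\eta\,du$. It remains to sum over $R=1,2,4,\dots$. $\square$

## 4. Counting multiple zeros on lines

### 4.1. Balanced directions

Put $m_R(u)=\min\{c_K(Ru),c_K(-Ru)\}$. We call $u_0\in S^{n-1}$ *balanced* for $K$ if, for each neighbourhood $U$ of $u_0$,
$$\liminf_{R\to\infty}R^{n+1}\int_Um_R(u)^2du>0.$$
A direction which is balanced for a summand of $K$ is balanced for $K$.

**Lemma 4.1.** *Each balanced direction is good.*

*Proof.* Let $U$ be a neighbourhood of a balanced direction, and let $0<\eta<1/2$. By Proposition 3.2, there is a constant $A=A(K,U,\eta)$ with the following property: for each large $R$, some $u\in U$ satisfies
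$$S_\eta(u)+S_\eta(-u)\le AR^{n+1}m_R(u)^2.\tag{4.1}$$
Fix such $R$ and $u$.

Let $\chi$ be a smooth function supported in $[-1,2\rho+1]$ and equal to $1$ on $[0,2\rho]$. For $s\ge0$, multiplication by $\chi(r)e^{sr}$ has norm at most $Ce^{\gamma s}$ on $W^{(n+\delta)/2,2}(\mathbb R)$, where $\gamma=2\rho+2$. Hence
$$\int_{\mathbb R}(1+|t|)^{n+\delta}|Q_u(-s+it)|^2dt\le Ce^{2\gamma s}S_\eta(u).$$

Put
$$\kappa=\frac\delta{4\gamma},\qquad\lambda=\kappa\log R,\qquad T=R^{1-\eta}.$$
Then $e^{2\gamma\lambda}=R^{\delta/2}\le T^\delta$. By (2.2),
$$P_u(-\lambda+it)=P_u(it)+\int_0^\lambda Q_u(-s+it)\,ds.\tag{4.2}$$
Minkowski's inequality therefore gives
$$\int_{|t|\ge T}|P_u(-\lambda+it)|^2dt\le C\big(T^{\eta-n}+e^{2\gamma\lambda}T^{-n-\delta}\big)S_\eta(u)\le CR^{-n+(n+1)\eta}S_\eta(u).$$

Let $X$ and $\omega$ be as in (2.6). From (4.1) and (2.3) we get $\int_{|t|\ge T}X^2d\omega\le CAR^{(n+1)\eta}$. The concavity of the logarithm then gives
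$$\int_{|t|\ge T}\log X\,d\omega\le\frac12\log\big(1+CAR^{(n+1)\eta}\big).$$
The interval $(-T,T)$ has $\omega$-measure at most $R^{-\eta}$. On it $\log X\le C\log R$, by (2.1) and (2.3). Since $(n+1)/2<n$, we conclude that $\int\log X\,d\omega\le n\eta\log R$ for large $R$.

By (2.6), the function $P_u$ has at most $16n\eta R/\kappa$ zeros in $\{\operatorname{Re}\tau\ge0,\ |\tau|\le R\}$. The same holds for $P_{-u}$, because (4.1) is symmetric. Thus (2.4) gives $N(u,R)\le32n\eta R/\kappa$. Here $\eta$ is arbitrarily small and $\kappa$ does not depend on it. $\square$

**Lemma 4.2.** *If $K$ satisfies (b) or (c), then its balanced directions span $\mathbb R^n$.*

*Proof.* Assume (b). Let $E_r$ be the closed set of directions for which both balls can be chosen of radius $r$. For some $r>0$ this set has positive measure. Comparison with the balls gives $m_R\ge C^{-1}R^{-(n+1)/2}$ on $E_r$, for $R\ge1$. Hence each point in the support of the measure $1_{E_r}du$ is balanced. This support is not contained in a hyperplane.

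Assume (c), and let $M$ be the symmetric summand, so that $c_M$ is even. It suffices to show that the normal $u_0$ at any regular point $x_0\in\partial M$ is balanced for $M$. Let $U$ be a neighbourhood of $u_0$. In the rest of the proof, $C$ may also depend on $M$, $x_0$ and $U$.

For $x\in\operatorname{int}M$, let $d(x)$ be the distance from $x$ to $\partial M$, and let $\nu_x$ be the unit vector pointing from $x$ to a nearest boundary point. Then $\nu_x$ is an outer normal at that point, so $\nu_x\to u_0$ as $x\to x_0$. Consider
$$\Pi_x=\{y:h_M(y)-x\cdot y\le1\},\qquad M_x=(M-x)\cap(x-M).$$
The body $\Pi_x$ is the polar of $M-x$, so the polar of $M_x$ lies in $\Pi_x-\Pi_x$. John's theorem and the Rogers–Shephard inequality give $|M_x||\Pi_x|\ge C^{-1}$. Since $M_x$ is symmetric, for $y\in\Pi_x$ we also have
$$c_M(y)\ge e^{x\cdot y-h_M(y)}\int_{M_x}e^{v\cdot y}dv\ge e^{-1}|M_x|.$$

The body $\Pi_x$ contains $y_x=\nu_x/d(x)$ and lies in the closed ball of radius $1/d(x)$ about the origin. Its subset $\Pi'_x=(1-\varepsilon)y_x+\varepsilon\Pi_x$ therefore lies within distance $2\varepsilon/d(x)$ of $y_x$. Fix $\varepsilon>0$ small enough, depending on $U$. Then, for each $x$ in
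$$Y_R=\{x\in M:|x-x_0|<\varepsilon,\ 1/(4R)\le d(x)\le1/(2R)\},$$
we have $\Pi'_x\subset\Gamma_R:=\{ru:u\in U,\ R\le r\le6R\}$.

As $d$ is $1$-Lipschitz, integration along parallel segments which leave $M$ near $x_0$ gives $|Y_R|\ge1/(CR)$ for large $R$. Consequently
$$\begin{aligned}(6R)^n\int_Uc_M(Ru)^2du&\ge\int_{\Gamma_R}c_M(y)^2dy=\int_M\int_{\Gamma_R}e^{x\cdot y-h_M(y)}c_M(y)\,dy\,dx\\&\ge e^{-2}\varepsilon^n\int_{Y_R}|M_x||\Pi_x|\,dx\ge\frac1{CR}.\qquad\square\end{aligned}$$

### 4.2. Planar bodies

In the plane, information on one of the two supporting lines is enough.

**Lemma 4.3.** *Let $n=2$ and let $u$ be the normal at a regular point of $\partial K$. Then $N(u,R)=o(R)$. In particular, $u$ is good.*

*Proof.* The function $f=f_u$ is concave on $[0,w]$. The regularity of the point implies $f(s)/s\to\infty$ as $s\to0^+$. For $0<s\le w/2$, concavity gives
$$f(r)\le2f(s)\quad(r\le s),\qquad f(r)\le\frac rsf(s)\quad(r\ge s),\qquad f'(s+)\le\frac{f(s)}s.\tag{4.3}$$
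The positive measure $\mu=-f''$ on $(0,w)$ satisfies
$$\int_{(s,w)}(w-r)\,d\mu(r)=(w-s)f'(s+)+f(s)-f(w)\le C\frac{f(s)}s.$$
This and the analogous identity at the other endpoint show that $\int r(w-r)\,d\mu<\infty$. Thus $r(w-r)f(r)$ vanishes at $0$ and $w$, and its derivative has bounded variation. Two integrations by parts give
$$|Q_u(-\sigma+it)|\le Ce^{w\sigma}t^{-2}\qquad(\sigma\ge0).$$

Let $s=1/|t|\le w/2$. The function $g(r)=(w-r)f(r)$ is at most $Cf(s)$ on $[0,s]$ and vanishes at $w$. On $(s,w)$, the supremum and the total variation of $g'$ are at most $Cf(s)/s$. Estimating directly on $[0,s]$ and integrating twice by parts on $[s,w]$, we get $|P_u(it)|\le Csf(s)$.

Fix $\lambda>0$. Since $s^2=o(sf(s))$, identity (4.2) yields a number $t_0=t_0(\lambda)$ such that
$$|P_u(-\lambda+it)|\le Csf(s)\qquad(|t|\ge t_0),$$
with $C$ **independent of $\lambda$**. For large $R$, integration over $[1/(2R),1/R]$ gives $P_u(R)\ge f(1/R)/(CR)$. By (4.3), the function $X$ in (2.6) satisfies
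$$X(t)\le C\max\{1,R^2/t^2\}\qquad(|t|\ge t_0).$$
The interval $(-t_0,t_0)$ has $\omega$-measure at most $t_0/R$, and there $X\le Ce^{w\lambda}R^2$. Hence $\limsup_{R\to\infty}\int\log X\,d\omega\le C$.

By (2.6), for large $R$ the function $P_u$ has at most $CR/\lambda$ zeros in $\{\operatorname{Re}\tau\ge-\lambda/2,\ |\tau|\le R\}$. As $\lambda$ is arbitrary, for each fixed $\lambda_0$,
$$P_u\text{ has }o(R)\text{ zeros in }\{\operatorname{Re}\tau\ge-\lambda_0,\ |\tau|\le R\}.\tag{4.4}$$

*Case 1: $f_{-u}(s)/s\to\infty$ as $s\to0^+$.* Then (4.4) also holds for $-u$, and (2.4) concludes the proof.

*Case 2: $f_{-u}(s)/s$ has a finite limit $\alpha$.* By concavity $\alpha>0$. The function $(w-r)f_{-u}(r)$ now vanishes at both endpoints, and its derivative has bounded variation. Therefore
$$\tau^2P_{-u}(\tau)=w\alpha+\int_{(0,w]}e^{-\tau r}d\mu_1(r)$$
for some finite signed measure $\mu_1$. The integral tends to zero uniformly as $\operatorname{Re}\tau\to\infty$. So $P_{-u}$ has no zeros in some half-plane $\{\operatorname{Re}\tau>\lambda_0\}$. By (2.4), all multiple zeros of $\Phi_u$ lie in $\{\operatorname{Re}\tau\ge-\lambda_0\}$, and (4.4) applies. $\square$

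## 5. The structure of the factors of $F_K$

In this section $K$ is again an arbitrary convex body.

### 5.1. Factors and Minkowski summands

A factor of $F_K$ need not grow regularly. We therefore rescale it, as in Azarin's theory of limit sets [Az], and average over the scales.

**Lemma 5.1.** *Let $F_K=|K|H_1H_2$ be a factorization as in (2.9). Let $r_j\to\infty$ and $s_j/r_j\to\infty$, and put*
$$U_{l,j}(z)=\frac1{\log(s_j/r_j)}\int_{r_j}^{s_j}\frac{\log|H_l(rz)|}r\,\frac{dr}r\qquad(l=1,2).$$
*There are compact convex sets $A_1,A_2$ with $K=A_1+A_2$, and a subsequence along which $U_{l,j}(y_j)\to h_{A_l}(y)$ whenever $y_j\to y\neq0$ in $\mathbb R^n$.*

*Proof.* The functions $r^{-1}\log|H_l(rz)|$ and $U_{l,j}(z)$ are plurisubharmonic, vanish at the origin and are at most $C|z|$, by Lemma 2.2. They are therefore bounded in $L^1_{\rm loc}$. Along a subsequence, $U_{l,j}$ converges in $L^1_{\rm loc}$ to a plurisubharmonic function $U_l$ [H, Theorem 4.1.9]. The sub-mean value inequality gives
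$$\limsup_jU_{l,j}(z_j)\le U_l(z)\qquad\text{whenever }z_j\to z.\tag{5.1}$$
For fixed $t>0$, the difference $t^{-1}U_{l,j}(tz)-U_{l,j}(z)$ is $O(1/\log(s_j/r_j))$ in $L^1_{\rm loc}$. Hence $U_l$ is positively homogeneous of degree one. It also satisfies $U_l(\bar z)=U_l(z)$.

The bound $|F_K(z)|\le|K|e^{h(\operatorname{Re}z)}$ gives
$$U_1(z)+U_2(z)\le h(\operatorname{Re}z).\tag{5.2}$$
On the other hand, (2.1) gives $U_{1,j}(y_j)+U_{2,j}(y_j)\to h(y)$. Comparing with (5.1) and (5.2), we see that $U_{l,j}(y_j)\to U_l(y)$ and that $U_1+U_2=h$ on $\mathbb R^n$. It remains to prove that each $U_l$ is convex on $\mathbb R^n$.

A positively homogeneous subharmonic function of degree one on $\mathbb C$ is convex. For real $\xi$ this gives $2U_l(i\xi)=U_l(i\xi)+U_l(-i\xi)\ge0$. By (5.2), both functions vanish on $i\mathbb R^n$.

Fix $y,\xi\in\mathbb R^n$. The subharmonic function $v(\tau)=U_l(\tau y+i\xi)$ is at most a constant times $1+|\tau|$, and it vanishes on the imaginary axis. By homogeneity and upper semicontinuity, $\limsup_{t\to+\infty}v(t)/t\le U_l(y)$. Apply the Phragmén–Lindelöf principle to $v(\tau)-(U_l(y)+\varepsilon)\operatorname{Re}\tau$, first in two quadrants and then in the right half-plane. Letting $\varepsilon\to0$ gives $v(1)\le U_l(y)$.

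Thus $U_l(\operatorname{Re}z)=\sup_\xi U_l(z+i\xi)$. This function of $z$ is upper semicontinuous, hence plurisubharmonic. Since it depends only on $\operatorname{Re}z$, it is convex. $\square$

### 5.2. Opposite components

The next proof rests on the fact that $1_K$ equals $1$ on the convex hull of its support. Products of $F_K$ with logarithmic derivatives of its factors also appear, for another purpose, in [LLSY, Section 3].

**Proposition 5.2.** *If both $V$ and $-V$ are irreducible components of $Z(K)$, possibly equal, then $m_V=1$.*

*Proof.* Assume $m_V\ge2$, so that $m_{\overline V}\ge2$ as well. Let $H=H_D$, where $D$ is $V\cup\overline V$ with multiplicity one. Then $H(z)H(-z)$ divides $F_K$. Since $H$ is not constant, we can choose $j$ with $a:=\partial_jH/H\not\equiv0$. The function
$$\Psi(z)=a(z)a(-z)F_K(z)$$
is entire. Since $\nabla H(0)=0$ and $H$ is real,
$$\Psi(0)=0,\qquad\Psi(i\xi)=|a(i\xi)|^2F_K(i\xi)\quad\text{for almost all }\xi\in\mathbb R^n.$$

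**Claim.** *There is $\psi\in L^2(\mathbb R^n)$, supported in $K$, such that $\Psi(z)=\int\psi(x)e^{x\cdot z}dx$.*

Given the claim, Plancherel's theorem yields the contradiction
$$0<\int|a(i\xi)|^2|F_K(i\xi)|^2d\xi=(2\pi)^n\int_K\psi\,dx=(2\pi)^n\Psi(0)=0.$$

To prove the claim, put
$$F^*(z)=\max_{|\zeta-z|\le1}|F_K(\zeta)|,\qquad\Lambda(z)=1+\rho+h(\operatorname{Re}z)+\log\frac{|K|}{F^*(z)}\ge1.$$
Let $U$ be either $\log|H|$ or $\log|H(-\,\cdot)|$. Then $0\le\Delta U\le\Delta\log|F_K|$ as measures on $\mathbb R^{2n}$. Jensen's formula, centred at a point where $F^*(z)$ is attained, gives
$$\Delta U\big(B(z,4r)\big)\le C(\Lambda(z)+r)\,r^{2n-2}\qquad(r\ge1).\tag{5.3}$$

Let $U^r$ be the mollification of $U$ at scale $r$ by a fixed smooth radial kernel supported in the unit ball. The fundamental solution of $\Delta$ agrees with its mollification at scale $r$ outside $B(0,r)$. Hence
$$U-U^1=k*\Delta U,\qquad U^r-U^{2r}=k_r*\Delta U.$$
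Here $k$ is supported in the unit ball and $\nabla k$ is integrable. The kernel $k_r$ is supported in the ball of radius $2r$ and satisfies $|\nabla k_r|\le Cr^{1-2n}$. By (5.3),
$$\int_{B(z,1)}|\nabla(U-U^1)|\le C\Lambda(z),\qquad\sup_{B(z,1)}|\nabla(U^r-U^{2r})|\le C\Big(\frac{\Lambda(z)}r+1\Big).$$

Let $r_*$ be the first power of two with $r_*\ge1+|z|$. Since $U(0)=0$ and $U(\zeta)\le C|\zeta|$, the mean of $|U|$ on $B(0,2r_*)$ is at most $Cr_*$. So $|\nabla U^{r_*}|\le C$ on $B(z,1)$. Summing over $r=1,2,4,\dots,r_*/2$, we obtain
$$\int_{B(z,1)}|a(\pm\zeta)|\,d\zeta\le C\big(\Lambda(z)+\log(2+|z|)\big).$$
The sub-mean value inequality for $\log|\Psi|$, and the concavity of the logarithm applied to each factor $a(\pm\zeta)$, now give
$$|\Psi(z)|\le C\big(\Lambda(z)+\log(2+|z|)\big)^2F^*(z).\tag{5.4}$$

The function $F^*(z)$ is a constant multiple of $e^{h(\operatorname{Re}z)-\Lambda(z)}$. So (5.4) implies $|\Psi(z)|\le C(1+|z|)e^{h(\operatorname{Re}z)}$. By the Paley–Wiener–Schwartz theorem [H, Theorem 7.3.1], $\Psi$ is the transform of a distribution supported in $K$.

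Distinguishing whether or not $\Lambda(i\xi)\le4n\log(2+|\xi|)$, we also get from (5.4)
$$|\Psi(i\xi)|\le C(1+|\xi|)^{1/4}F^*(i\xi)+C(1+|\xi|)^{-2n}.$$
Now $F^*(i\xi)^2\le C\int_{B(i\xi,2)}|F_K|^2$, and therefore
$$\int(1+|\xi|)^{1/2}F^*(i\xi)^2d\xi\le C\sup_{|y|\le2}\|e^{x\cdot y}1_K\|^2_{W^{1/4,2}}.$$
The right side is finite, because $1_K\in W^{1/4,2}$ by (3.3). Thus $\Psi(i\,\cdot)\in L^2$, which proves the claim. $\square$

### 5.3. A criterion for the absence of multiple factors

We now reflect the multiple part of $F_K$ in the origin. This is the zero-flipping device of phase retrieval; see [Ak].

**Proposition 5.3.** *If the good directions of $K$ span $\mathbb R^n$, then $F_K$ is square-free.*

*Proof.* Let $D=\sum(m_V-1)V$, and write $F_K=|K|H_1H_2$ with $H_1=H_D$. Let $n_u(t)$ be the number of zeros of $\tau\mapsto H_1(\tau u)$ in $\{|\tau|\le t\}$, with multiplicity. Since $H_2$ vanishes on all of $Z(K)$, we have $n_u(t)\le N(u,t)$.

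*Step 1. The summand associated to $H_1$ is a point.* Let $u_1,\dots,u_n$ be a basis of good directions. We can choose $\varepsilon_j\to0$, $R_j\ge1/\varepsilon_j$ and unit vectors $u_{j,k}\to u_k$ such that $N(u_{j,k},R_j)\le\varepsilon_jR_j$ for each $k$. Apply Lemma 5.1 with
$$r_j=\varepsilon_j^{2/3}R_j,\qquad s_j=\varepsilon_j^{1/3}R_j.$$
For $u=u_{j,k}$ and $r_j\le r\le s_j$, the product (2.7) gives
$$\frac1r\log|H_1(ru)H_1(-ru)|\le\frac1r\int_0^\infty\log\Big(1+\frac{r^2}{t^2}\Big)dn_u(t)=\int_0^\infty\frac{n_u(rs)}{rs}\,\frac{2\,ds}{1+s^2}.$$
The quotient $n_u(rs)/(rs)$ is always at most $e\rho$, by (2.8). It is at most $\varepsilon_j^{1/3}/s$ when $s\le\varepsilon_j^{-1/3}$. So the last integral tends to zero as $j\to\infty$, uniformly in $r$. It follows that $h_{A_1}(u_k)+h_{A_1}(-u_k)\le0$ for each $k$. Thus $A_1$ is a point $\{p\}$, and $A_2=K-p$.

*Step 2. The divisor $D$ is symmetric.* Put $\widetilde F(z)=|K|H_1(-z)H_2(z)$. This real entire function has exponential type, and $|\widetilde F(i\xi)|=|F_K(i\xi)|$ for real $\xi$. By the Paley–Wiener theorem [SW, Chapter III, Theorem 4.9], we have $\widetilde F(z)=\int f(x)e^{x\cdot z}dx$ for a real $f\in L^2$ with compact support. Let $\widetilde K$ be the convex hull of that support.

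Since $\widetilde F(z)\widetilde F(-z)=F_K(z)F_K(-z)$, the autocorrelation of $f$ is $g_K$. Convex hulls of compact supports add under convolution [H, Theorem 4.3.3], so $\widetilde K-\widetilde K=K-K$.

For real $y$ we have $|\widetilde F(y)|\le\|f\|_1e^{h_{\widetilde K}(y)}$. Lemma 5.1 then gives $h_{A_1}(-y)+h_{A_2}(y)\le h_{\widetilde K}(y)$, that is, $K-2p\subset\widetilde K$. The two sets have equal widths in all directions, so they coincide.

Finally, $\int f=\widetilde F(0)=|K|$, and $\int f^2=|K|$ by Plancherel's theorem. Therefore
$$\int_{\widetilde K}(f-1)^2dx=|K|-2|K|+|K|=0.$$
Hence $f=1_{K-2p}$, and $\widetilde F$ has the same divisor as $F_K$. This means that $D=-D$.

If $V$ occurred in $D$, then $m_V\ge2$ and $-V$ would be a component of $Z(K)$. This contradicts Proposition 5.2. Thus $D=0$. $\square$

## 6. Proof of the main theorems

*Proof of Theorem 1.3.* The good directions of $K$ span $\mathbb R^n$. In case (a) this follows from Lemma 4.3, and in cases (b) and (c) from Lemmas 4.1 and 4.2. By Proposition 5.3, $F_K$ is square-free.

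Let $Z(K)\subset Z(L)$, and place the centroid of $L$ at the origin. Since $F_K$ is square-free, $D=\operatorname{div}F_K$ satisfies $D\le\operatorname{div}F_L$. By uniqueness in Lemma 2.2, $H_D=F_K/|K|$. Apply Lemma 5.1 to $L$ with $H_1=H_D$. By (2.1) we have $h_{A_1}=h_K$, and so $L=K+A_2$. $\square$

*Proof of Theorem 1.1.* Let $Z(L)=Z(K)$, with both centroids at the origin. By Theorem 1.3, $F_K$ is square-free and $K$ is a summand of $L$.

Each of (a), (b) and (c) passes from a summand to the sum. For (b), this is because a translate of $K$ inside $L$ touches any given supporting hyperplane of $L$. So Theorem 1.3 applies to $L$, and $F_L$ is square-free too.

The two transforms thus have the same divisor. By uniqueness in Lemma 2.2, $F_K/|K|=F_L/|L|$. Hence $K=L$. $\square$

*Proof of Corollary 1.2.* For $j\in\mathbb N$, let $\mathcal A_j$ be the set of convex bodies $K$ for which some convex body $L$ has the following properties: $L$ has the same centroid and the same null variety as $K$; $L\subset\overline{B(0,j)}$ and $|L|\ge1/j$; and the Hausdorff distance between $K$ and $L$ is at least $1/j$. Each body which is not determined belongs to some $\mathcal A_j$.

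When convex bodies converge, their transforms converge locally uniformly. By Hurwitz's theorem, equality of null varieties passes to the limit. Blaschke's selection theorem then shows that $\mathcal A_j$ is closed in the space of convex bodies. By Theorem 1.1, it contains no outer parallel body of a convex body, and these are dense. So $\mathcal A_j$ is nowhere dense. $\square$

## 7. About the remaining cases

The convexity of $L$ cannot be omitted from Theorem 1.1.

**Example 7.1.** Let $I=[0,6]$ and $E=[0,1]\cup[2,6]\cup[7,8]$. Then $1_E=1_I-1_{I+1}+1_{I+2}$ almost everywhere, and so
$$F_E(\tau)=(1-e^\tau+e^{2\tau})\,F_I(\tau),\qquad F_I(\tau)=\frac{e^{6\tau}-1}\tau.$$
Each zero of $1-e^\tau+e^{2\tau}$ is a zero of $F_I$. Thus the box $I\times[0,1]^{n-1}$ and the non-convex set $E\times[0,1]^{n-1}$ have the same null variety.

For $n\ge3$ there are convex bodies, such as simplices, which satisfy neither (b) nor (c). Our counting of multiple zeros does not apply to them, and the null variety problem in full generality remains open in these dimensions. The results of Section 5 need no such hypothesis. In particular, a complete solution would follow from Proposition 5.3 if every convex body had $n$ linearly independent good directions.
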